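\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TS}{\mathscr{T}}
\newcommand{\SC}{\mathscr{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Approximation of currents up to a sharp constant]{Approximation of positive currents by algebraic cycles, up to a sharp constant}
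\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Hodge conjecture for positive currents predicted that a strongly positive closed current with Hodge class is a limit of effective algebraic cycles. It is false in every dimension and codimension greater than one. We show that it fails only by a universal factor. On any polarized projective $n$-fold, every strongly positive closed current of bidimension $(p,p)$ is a limit of open pieces of effective cycles, and these pieces take up, in the limit, at least the fraction $1/\binom np$ of the volume of the cycles. No condition on the cohomology class is needed, the current need only be $dd^c$-closed, and in this generality the constant is optimal for all $n$ and $p$. Dually, we obtain a criterion for a positive $(p,p)$-form to be dominated by a closed one, in terms of its integrals over algebraic subvarieties.
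\end{abstract}
\maketitle

\section{Introduction}

Positive closed currents were introduced by Lelong as an analytic substitute for effective cycles, and one would like to know how much larger than the original the substitute is. Demailly \cite{Dem82,DemAM} proposed the following answer, now called the generalized Hodge conjecture for positive currents. Let $\TS$ be a strongly positive closed current on a projective manifold, with class in the real span of the Hodge classes. Then one should have
\[
\TS=\lim_{i\to\infty}\sum_j\lambda_{ij}[Z_{ij}],\qquad \lambda_{ij}\ge 0,
\]
for some algebraic subvarieties $Z_{ij}$. He proved this in codimension one, and showed that it implies the Hodge conjecture.

Babaee--Huh \cite{BH} disproved the statement with a tropical current that violates the Hodge index theorem. Adiprasito--Babaee \cite{AB} then found counter-examples in all dimensions and codimensions at least two, and related them to the failure of higher convexity. If one allows coefficients of both signs, the statement becomes equivalent to the Hodge conjecture (see \cite{DemAM}, and \cite{Bab26} for a recent variant), but it then says nothing about the degrees of the cycles.

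These results leave open how badly the conjecture fails. For instance, they do not exclude a positive closed current which is singular with respect to every limit of effective cycles. Our first theorem shows that the failure is bounded in terms of the dimension alone. Throughout, $X$ is a connected projective manifold of dimension $n$, $L$ is an ample line bundle, $\omega\in c_1(L)$ is a K\"ahler form, and $1\le p\le n$. The \emph{degree} of a current of bidimension $(p,p)$ is $\deg\TS=\langle\TS,\omega^p\rangle$. A current is \emph{pluriharmonic} if $dd^c\TS=0$, so closed currents are pluriharmonic.

\begin{mtheorem}\label{thmA}
Let $\TS$ be a strongly positive pluriharmonic current of bidimension $(p,p)$ on $X$. There are effective real $p$-cycles $\sum_j\lambda_{ij}Z_{ij}$ and subsets $U_{ij}\subseteq Z_{ij}$, open in the classical topology, such that
\[
\TS=\lim_{i\to\infty}\sum_j\lambda_{ij}[U_{ij}]
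\qquad\text{and}\qquad
\sum_j\lambda_{ij}\deg Z_{ij}\le\binom np\deg\TS .
\]
If $X=\PP^n$, or if $\TS$ has no mass on proper subvarieties of $X$, each cycle can be taken to be a multiple of one smooth complete intersection.
\end{mtheorem}

Any strongly positive current is a limit of sums of small pieces of subvarieties. The content of the theorem is the bound on the part that is thrown away, which does not depend on $X$, on $L$, or on the singularities of $\TS$. The counter-examples of \cite{BH,AB} show that something has to be thrown away, even for Hodge classes.

Call a current \emph{approximable} if it is a weak limit of effective real cycles. Keeping the whole cycles gives the next statement, which extends to the weak notion of positivity.

\begin{mtheorem}\label{thmB}
Let $\TS$ be a weakly (respectively strongly) positive pluriharmonic current of bidimension $(p,p)$ on $X$. There is an approximable current $\SC$ such that $\SC-\TS$ is weakly (respectively strongly) positive and
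\[
\deg\SC\le\binom np\deg\TS .
\]
For all $n$ and $p$, the constant $\binom np$ is optimal here and in Theorem~\ref{thmA}, already for smooth closed strongly positive forms.
\end{mtheorem}

Thus an upper bound for the integrals of a positive form over subvarieties, linear in their degree, automatically extends to positive currents. By duality we get a criterion in the spirit of Kleiman's, but for differential forms, and in every bidegree.

\begin{mtheorem}\label{thmC}
Let $\alpha$ be a continuous strongly (respectively weakly) positive $(p,p)$-form on $X$ such that
\[
\int_Z\alpha\le\deg Z\qquad\text{for every $p$-dimensional subvariety }Z\subseteq X .
\]
For every $c>\binom np$ there is a smooth closed $(p,p)$-form $\Omega$ in the class $c\cdot c_1(L)^p$ such that $\Omega-\alpha$ is strongly (respectively weakly) positive.
\end{mtheorem}

Let us compare with earlier work. Dinh--Sibony \cite{DS} dominate a positive closed current by a limit of smooth positive closed forms, with a constant depending on $(X,\omega)$; their forms are not known to come from cycles. On the algebraic side, an irreducible variety $Z\subseteq\PP^n$ is a component of an intersection of $\operatorname{codim}Z$ hypersurfaces whose degrees have product at most $C_n\deg Z$, see Chardin--Philippon \cite{CP} and Walsh \cite{Walsh}. Theorem~\ref{thmA} is a counterpart of this fact for currents. The binomial coefficient is the one in the reverse Khovanskii--Teissier inequality of Lehmann--Xiao \cite{LX}, which can be viewed as a cohomological shadow of Theorem~\ref{thmB}.

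The proof looks for a K\"ahler form $\theta$ with respect to which a mollification of $\TS$ has bounded trace. We take from Chiose \cite{Chiose}, Popovici \cite{Pop} and \cite{LX} the idea of combining Yau's theorem with a pointwise trace inequality. Convex duality for pointwise conditions on $(1,1)$-currents appears in Tosatti's proof of the transcendental Morse inequality \cite{Tos}; see also \cite{FLZZ}. For smooth closed forms, the equation ``trace $=$ constant'' was studied by Fang--Ma \cite{FM}, under a numerical condition on all subvarieties which is not available here. Our main difficulty is that $\TS$ is singular, and that mollifying it on a general $X$ destroys closedness. Section~\ref{sec-moll} shows that this costs nothing, uniformly in $\theta$. Section~\ref{sec-dom} finds $\theta$ by a minimax argument, and Section~\ref{sec-recipe} cuts $\TS$ out of complete intersections. Optimality, Theorem~\ref{thmC} and the case of tropical currents are in Section~\ref{sec-hodge}.

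\section{Notions of positivity}

We follow \cite[Chapter III]{DemBook}, with $dd^c=\frac i\pi\partial\bar\partial$. A $(q,q)$-form is \emph{strongly positive} if at each point it is a sum of \emph{decomposable} forms $i\xi_1\wedge\bar\xi_1\wedge\dots\wedge i\xi_q\wedge\bar\xi_q$. It is \emph{weakly positive} if it restricts to a nonnegative volume form on each complex $q$-plane. A current is weakly (strongly) positive if it is nonnegative on strongly (weakly) positive test forms. Below, \emph{positive} means weakly positive.

The mass of a positive current is bounded by a constant times its degree. Hence positive currents of bounded degree form a compact metrizable set, and we take diagonal sequences in such sets without further comment. If $\TS$ is positive and $0\le\gamma_1\le\gamma_2$ are $(1,1)$-forms, then $\TS\wedge\gamma_1^p\le\TS\wedge\gamma_2^p$. The degree of a pluriharmonic current does not depend on the choice of $\omega$ in its class, and our statements are invariant under scaling $L$. So in Sections 2--5 we assume that $X\subseteq\PP^N$ and that $\omega$ is the Fubini--Study form.

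Given coordinates $z_1,\dots,z_m$, we write $\beta_j=i\,dz_j\wedge d\bar z_j$ and $\beta_I=\bigwedge_{j\in I}\beta_j$.

\begin{definition}
Let $m=p+q$. The \emph{trace} of a $(q,q)$-form $R$ on $\CC^m$, with respect to a positive definite $(1,1)$-form $\theta$, is
\[
\tr_\theta R=\binom mp\,\frac{R\wedge\theta^p}{\theta^m}.
\]
\end{definition}

\begin{lemma}\label{lem-trace}
Let $R\ne0$ be a positive $(q,q)$-form with constant coefficients.
\begin{enumerate}[(1)]
\item The form $(\tr_\theta R)\,\theta^q-R$ is positive, and $\tr_\theta R>0$.
\item The function $\theta\mapsto\log\tr_\theta R$ is convex.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates with $\theta=\sum\beta_j$. For $|I|=q$, the forms $\theta^q$ and $R$ restrict to the coordinate plane $\CC^I$ as $q!\beta_I$ and $r_I\,q!\beta_I$, with $r_I\ge0$. One has $\tr_\theta R=\sum_Ir_I$. Every $q$-plane is a coordinate plane for some such coordinates, and $R$ does not vanish on all $q$-planes. This gives (1).

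Any segment of positive definite forms can be written as $\theta_t=\sum(1+tb_j)\beta_j$. Then
\[
\tr_{\theta_t}R=\sum_Ir_I\prod_{j\in I}(1+tb_j)^{-1}
\]
is a sum of log-convex functions of $t$, hence log-convex.
\end{proof}

The next lemma is due to Bassanelli \cite{Bas}. We recall the proof, which uses only weak positivity.

\begin{lemma}\label{lem-cut}
Let $\TS$ be positive and pluriharmonic on $X$, and let $V\subseteq X$ be an irreducible subvariety. Then $\one_V\TS$ is pluriharmonic. Away from $V_{\rm sing}$, it is the direct image of a positive pluriharmonic current on $V_{\rm reg}$.
\end{lemma}

\begin{proof}
Assume $V\ne X$. Equations of $V$ give a function $\varphi\le0$, smooth off $V$ and tending to $-\infty$ along $V$, with $dd^c\varphi\ge-C\omega$. Let $\gamma$ be smooth, convex and nondecreasing, with $\gamma=0$ on $(-\infty,-1]$ and $\gamma(0)=1$. The smooth functions $g_k=\gamma(\varphi/k)$ tend boundedly to $\one_{X\setminus V}$.

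For $g=g_k$ and for $g=g_k^2$ we have $dd^cg\ge-\frac{C'}k\omega$. The current $(dd^cg+\frac{C'}k\omega)\wedge\TS$ is then positive of degree $\frac{C'}k\deg\TS$, so $dd^cg\wedge\TS\to0$ in mass. It follows that $i\partial g_k\wedge\bar\partial g_k\wedge\TS\to0$ in mass. For a strongly positive $(p-1,p-1)$-form $\Psi$, the Hermitian form $(\xi,\eta)\mapsto\langle\TS,i\xi\wedge\bar\eta\wedge\Psi\rangle$ is semipositive. Such $\Psi$ span all $(p-1,p-1)$-forms, so by Cauchy--Schwarz $\partial g_k\wedge\TS$ and $\bar\partial g_k\wedge\TS$ tend to zero. Therefore
\[
\partial\bar\partial(g_k\TS)=\partial(\bar\partial g_k\wedge\TS)-\bar\partial(\partial g_k\wedge\TS)-\partial\bar\partial g_k\wedge\TS\longrightarrow0,
\]
and $\TS'=\one_V\TS$ is pluriharmonic.

Let $w$ be a local holomorphic function vanishing on $V$. As $\TS'$ has measure coefficients carried by $V$, for every test form $\Psi$ we get
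\[
0=\langle\TS',dd^c(|w|^2\Psi)\rangle=\langle\TS',dd^c|w|^2\wedge\Psi\rangle .
\]
By Cauchy--Schwarz again, $dw\wedge\TS'=d\bar w\wedge\TS'=0$. So near a smooth point of $V$, the value of $\TS'$ on a test form depends only on the pull-back of the form to $V$. The resulting current on $V_{\rm reg}$ is locally the image of $\TS'$ under a holomorphic retraction, and so it is positive and pluriharmonic.
\end{proof}

We say that a positive current is \emph{generic on} an irreducible subvariety $V$ if it is carried by $V$ and has no mass on proper subvarieties of $V$.

\begin{corollary}\label{cor-dec}
A positive pluriharmonic current $\TS$ is a countable sum $\sum_k\TS_k$, convergent in mass, of positive pluriharmonic currents $\TS_k$ that are generic on subvarieties $V_k$ of dimension at least $p$. If $\TS$ is strongly positive, so are the $\TS_k$.
\end{corollary}

\begin{proof}
Suppose that $\TS$ has no mass on subvarieties of dimension less than $m$. Distinct irreducible subvarieties of dimension $m$ then meet in null sets, so only countably many of them carry mass. For these $V$ the currents $\one_V\TS$ are generic on $V$. Subtracting them leaves a positive pluriharmonic current with no mass on subvarieties of dimension $m$. Repeat this for $m=0,\dots,n$. By Lemma~\ref{lem-cut}, the terms with $m<p$ vanish.
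\end{proof}

If $\dim V_k=p$, then $\TS_k$ is a constant multiple of $[V_k]$, see \cite{Bas} or \cite[Section 2]{DNN}. There is nothing to prove for such terms.

\section{Mollified currents}\label{sec-moll}

In this section and the next, $\TS\neq0$ is positive, pluriharmonic, and generic on a subvariety $V$ of dimension $m=p+q>p$. We view it as a current on $V_{\rm reg}$, and put $\sigma=\TS\wedge\omega^p$.

By Hironaka's theorem there is a resolution $f:M\to V$, which is an isomorphism over $V_{\rm reg}$, and an effective divisor $E$ lying over $V_{\rm sing}$, such that the class
\[
A=f^*\{\omega\}-\varepsilon\{E\}
\]
is ample for all small rational $\varepsilon>0$. If $V$ is smooth, we take $M=V$ and $E=0$. We identify $V_{\rm reg}$ with its preimage. Fix $\varepsilon$, and let $\mathcal K$ be the convex set of K\"ahler forms in the class $A$.

Let $\mathcal P$ be the set of $f^*\omega$-plurisubharmonic functions on $M$ with supremum zero. It is compact in $L^1(M)$. Each $\theta\in\mathcal K$ determines a function $u_\theta\in\mathcal P$, smooth on $V_{\rm reg}$, by
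\[
\theta+\varepsilon[E]=f^*\omega+dd^cu_\theta .
\]

\subsection{Translations on a Zariski open set}
Choose a homogeneous polynomial $s$, of degree $d\ge1$, such that $W=V\setminus\{s=0\}$ is nonempty and smooth, and has an \'etale map $z=(z_1,\dots,z_m):W\to\CC^m$. Scale $s$ so that its Fubini--Study norm satisfies $|s|\le1$. Then
\[
\psi=\tfrac1d\log|s|\le0,\qquad dd^c\psi=-\omega\quad\text{on }W.
\]
Since $W$ is closed in the affine variety $\PP^N\setminus\{s=0\}$, the vector fields $\partial/\partial z_j$ extend to regular vector fields $\xi_j$ on that variety. Hence $|\xi_j|+|\nabla\xi_j|\le C|s|^{-J}$ for some $J\ge1$. Put
\[
\kappa=\frac1{2J+2},\qquad W_\delta=W\cap\{|s|>\delta^\kappa\}.
\]

For $a\in\CC^m$ with $|a|\le\delta$, the field $\sum a_j\xi_j$ and its derivative are $O(\delta^{\kappa+1/2})$ on $\{|s|\ge\delta^\kappa/2\}$. As $|s|$ is Lipschitz, for small $\delta$ a trajectory starting in $W_\delta$ stays in this region until time one. The time-one map is therefore an injective holomorphic map $\Phi_a:W_\delta\to W$, with $z\circ\Phi_a=z+a$. By Gronwall's inequality,
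\begin{equation}\label{eq-lip}
\Phi_a^*\omega\le(1+\eta_\delta)\,\omega\quad\text{on }W_\delta,\qquad\text{where }\eta_\delta\to0\text{ as }\delta\to0 .
\end{equation}

Fix a smooth radial probability measure $\rho_1$ with compact support in the unit ball of $\CC^m$, and let $\rho_\delta$ be its image under multiplication by $\delta$. Fix also a smooth function $0\le\chi\le1$ with compact support in $W$ and with $\chi\sigma\ne0$. For small $\delta$, define
\[
\TS_\delta=\int(\Phi_a)_*(\chi\TS)\,d\rho_\delta(a),\qquad\sigma_\delta=\TS_\delta\wedge\omega^p .
\]
In the local coordinates $z$ this is an ordinary convolution. So $\TS_\delta$ is a smooth positive $(q,q)$-form with compact support in $W$, it is strongly positive if $\TS$ is, and $\TS_\delta\to\chi\TS$.

\subsection{Two uniform estimates}
The form $\TS_\delta$ is not pluriharmonic, so $\int\TS_\delta\wedge\theta^p$ is not determined by cohomology. The first estimate says that any excess over $\deg\TS$ is located where $u_\theta$ is of order $\log\delta$. The second says that $\sigma_\delta$ hardly sees this region. We write $\ell=\log(1/\delta)$ and $B=8d/\kappa$.

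\begin{lemma}\label{lem-mass}
For all sufficiently small $\delta$, all $\theta\in\mathcal K$ and all $\lambda>0$,
\[
\int_{\{u_\theta>-\lambda\ell\}}\TS_\delta\wedge\theta^p\le(1+\eta_\delta+B\lambda)^p\deg\TS .
\]
\end{lemma}

\begin{proof}
Take $\delta$ so small that $\Supp\chi\subseteq W_\delta$ and $B\psi\ge-\ell$ on $\Supp\chi$. Fix $|a|\le\delta$, and put
\[
h=u_\theta\circ\Phi_a+B\lambda\psi,\qquad\omega'=(1+\eta_\delta+B\lambda)\,\omega .
\]
The function $h$ is smooth on $W_\delta$, and by \eqref{eq-lip}
\[
\omega'+dd^ch=(1+\eta_\delta)\omega+\Phi_a^*(\theta-\omega)\ge\Phi_a^*\theta .
\]
Let $\gamma$ be a smooth convex function with $0\le\gamma'\le1$, such that $\gamma=0$ on $(-\infty,-4\lambda\ell]$ and $\gamma'=1$ on $[-2\lambda\ell,\infty)$. Put $v=\gamma(h)$. Where $|s|<\delta^{\kappa/2}$ we have $h\le B\lambda\psi<-4\lambda\ell$. So $v$ extends by zero to a smooth function with compact support in $W$. On $W_\delta$,
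\[
\omega'+dd^cv\ge(1-\gamma'(h))\,\omega'+\gamma'(h)(\omega'+dd^ch)\ge0,
\]
and thus $\omega'+dd^cv\ge0$ on all of $W$.

At a point of $\Supp\chi$ where $u_\theta\circ\Phi_a>-\lambda\ell$, we have $h>-2\lambda\ell$, and hence $\omega'+dd^cv\ge\Phi_a^*\theta$. Consequently
\[
\int_{\{u_\theta\circ\Phi_a>-\lambda\ell\}}\chi\TS\wedge\Phi_a^*\theta^p\le\int_W\TS\wedge(\omega'+dd^cv)^p=\int_W\TS\wedge\omega'^p .
\]
The equality holds because $(\omega'+dd^cv)^p-\omega'^p$ is $dd^c$ of a form with compact support in $W$. Now integrate with respect to $\rho_\delta$.
\end{proof}

As in Demailly's regularization of $(1,1)$-currents \cite{Dem92}, the remaining loss is measured by Lelong numbers. Here they are the Lelong numbers of the test functions, and this is where genericity is used.

\begin{lemma}\label{lem-lelong}
One has $\displaystyle\lim_{\delta\to0}\ \sup_{u\in\mathcal P}\ \frac1\ell\int|u|\,d\sigma_\delta=0$.
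\end{lemma}

\begin{proof}
There are $0<r_0<1$ and $C_0$ such that, for all $x\in\Supp\chi$ and $u\in\mathcal P$, the map $a\mapsto\Phi_a(x)$ is a chart on $\{|a|<3r_0\}$, and $u(\Phi_a(x))+C_0|a|^2$ is plurisubharmonic there. For $r<3r_0$ put
\[
\Av(u,x,r)=\int\big(u(\Phi_a(x))+C_0|a|^2\big)\,d\rho_r(a).
\]
For fixed $r$, this is a continuous function on the compact set $\mathcal P\times\Supp\chi$. For fixed $(u,x)$, it is a convex nondecreasing function of $\log r$, whose slope at $-\infty$ is the Lelong number $\nu(u,x)$. For $r\le r_0$, the functions
\[
N_r(u)=\int\chi(x)\big(\Av(u,x,er)-\Av(u,x,r)\big)\,d\sigma(x)
\]
are therefore continuous on $\mathcal P$, and they decrease to $\int\chi\,\nu(u,\cdot)\,d\sigma$ as $r\to0$.

By Siu's theorem \cite{Siu}, the set $\{\nu(u,\cdot)>0\}$ is a countable union of proper subvarieties of $M$. It is $\sigma$-null because $\TS$ is generic. By Dini's theorem, $N_r\to0$ uniformly on $\mathcal P$.

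For $\delta<r\le r_0$, convexity gives
\[
\Av(u,x,\delta)\ge\Av(u,x,r)-\ell\,\big(\Av(u,x,er)-\Av(u,x,r)\big).
\]
Together with \eqref{eq-lip} and $u\le0$, this yields
\[
\int|u|\,d\sigma_\delta\le(1+\eta_\delta)^p\iint\chi\,|u\circ\Phi_a|\,d\rho_\delta(a)\,d\sigma\le(1+\eta_\delta)^p\big(C_r+\ell N_r(u)\big),
\]
where $C_r$ does not depend on $u$ or $\delta$. Divide by $\ell$, let $\delta\to0$, and then let $r\to0$.
\end{proof}

\section{Domination by powers of K\"ahler forms}\label{sec-dom}

We use two classical results. By Yau's theorem \cite{Yau}, every smooth positive volume form on $M$ of total mass $A^m$ equals $\theta^m$ for some $\theta\in\mathcal K$. The second is the minimax theorem, in the following form.

\begin{theorem}[{\cite[Theorem 2]{Fan}}]\label{thm-fan}
Let $K$ be a convex set, and let $Q$ be a compact convex subset of a Hausdorff topological vector space. Let $G:K\times Q\to\RR$ be convex in the first variable, and affine and continuous in the second. Then $\inf_K\max_QG=\sup_Q\inf_KG$.
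\end{theorem}

\begin{proposition}\label{prop-main}
Let $c>c_0:=\binom mp\deg\TS/A^m$ and $\tau>0$. For all sufficiently small $\delta$ there is $\theta\in\mathcal K$ with
\[
\sigma_\delta\big(\{\tr_\theta\TS_\delta>c\}\big)\le\tau .
\]
\end{proposition}

\begin{proof}
We may assume that $\tau<\int\chi\,d\sigma$, so that $\sigma_\delta(M)>\tau$ for small $\delta$. Let $Q$ be the set of probability measures $\mu\le\sigma_\delta/\tau$. Through densities, it is a nonempty convex weak-$*$ compact subset of $L^\infty(\sigma_\delta)$. Define
\[
G(\theta,\mu)=\int\log\tr_\theta\TS_\delta\;d\mu,\qquad\theta\in\mathcal K,\ \mu\in Q .
\]
For fixed $\theta$, the function $\tr_\theta\TS_\delta$ is comparable to the density of $\sigma_\delta$ with respect to a smooth volume form. This density is bounded, so $\log\tr_\theta\TS_\delta\in L^1(\sigma_\delta)$. Hence $G$ is finite, and it is affine and continuous in $\mu$. It is convex in $\theta$ by Lemma~\ref{lem-trace}. Choose $\epsilon_1>0$ with $\log c_0+3\epsilon_1<\log c$.

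\smallskip\noindent\emph{Step 1: the choice of $\delta$.}
For $b>0$ and $\theta\in\mathcal K$, Lemma~\ref{lem-mass} gives
\begin{align*}
\int e^{bu_\theta/\ell}\,\TS_\delta\wedge\theta^p
&=\int_0^\infty e^{-t}\Big(\int_{\{u_\theta>-t\ell/b\}}\TS_\delta\wedge\theta^p\Big)dt\\
&\le\deg\TS\int_0^\infty e^{-t}\Big(1+\eta_\delta+\frac{Bt}b\Big)^pdt .
\end{align*}
Fix $b$ so large that $\int_0^\infty e^{-t}(1+Bt/b)^pdt<e^{\epsilon_1}$. By Lemma~\ref{lem-lelong}, for all small $\delta$ we then have
\begin{equation}\label{eq-two}
\int e^{bu_\theta/\ell}\,\TS_\delta\wedge\theta^p\le e^{\epsilon_1}\deg\TS,
\qquad
\frac b\ell\int|u_\theta|\,d\mu\le\epsilon_1,
\end{equation}
simultaneously for all $\theta\in\mathcal K$ and $\mu\in Q$. Fix such a $\delta$.

\smallskip\noindent\emph{Step 2: a K\"ahler form for each measure.}
Let $\mu\in Q$. There is a smooth positive probability volume form $\mu'$ on $M$ with
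\begin{equation}\label{eq-ent}
\int\log\frac\mu{\mu'}\,d\mu\le\epsilon_1 .
\end{equation}
Indeed, write $\mu=g\,dV$, where $dV$ is a smooth positive probability volume form and $g$ is bounded. Take uniformly bounded smooth probability densities $g_k\to g$ almost everywhere. By dominated convergence, $\mu'=((1-t)g_k+t)\,dV$ works for small $t>0$ and then large $k$.

By Yau's theorem there is $\theta\in\mathcal K$ with $\theta^m=A^m\mu'$. Then, $\mu$-almost everywhere,
\[
\log\tr_\theta\TS_\delta=\log\frac{\binom mp}{A^m}+\log\frac{e^{bu_\theta/\ell}\,\TS_\delta\wedge\theta^p}{\mu}+\frac b\ell|u_\theta|+\log\frac\mu{\mu'} .
\]
Integrate against $\mu$, and apply Jensen's inequality to the second term. By \eqref{eq-two} and \eqref{eq-ent}, we obtain $G(\theta,\mu)\le\log c_0+3\epsilon_1$.

\smallskip\noindent\emph{Step 3: one K\"ahler form for all measures.}
By Step 2 and Theorem~\ref{thm-fan}, there is $\theta\in\mathcal K$ such that $G(\theta,\mu)<\log c$ for every $\mu\in Q$. Suppose that the set $\{\tr_\theta\TS_\delta>c\}$ had $\sigma_\delta$-measure greater than $\tau$. The normalized restriction $\mu$ of $\sigma_\delta$ to this set would belong to $Q$ and satisfy $G(\theta,\mu)>\log c$, a contradiction.
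\end{proof}

\begin{corollary}\label{cor-main}
There are K\"ahler forms $\theta_k$ on $M$ with rational classes, constants $c_k>0$, and positive $(q,q)$-forms $R_k$ on $M$ with bounded measurable coefficients, such that
\[
\tr_{\theta_k}R_k\le c_k,\qquad f_*R_k\to\TS,\qquad\deg f_*(c_k\theta_k^q)\to\binom mp\deg\TS .
\]
If $\TS$ is strongly positive, so are the $R_k$. If $V=X$, then $\theta_k\in c_1(L)$.
\end{corollary}

\begin{proof}
In Proposition~\ref{prop-main} put $R=\one_{\{\tr_\theta\TS_\delta\le c\}}\TS_\delta$, so that $\TS_\delta-R$ is positive of degree at most $\tau$. Let $\chi$ increase to $\one_W$, and let $\varepsilon$, $\tau$ and $c-c_0$ tend to zero. At each stage take $\delta$ small enough in terms of the other choices. Since $\TS$ has no mass on $V\setminus W$, we get $f_*R\to\TS$. Finally, $\deg f_*(c\theta^q)=c\,A^q\cdot f^*\{\omega\}^p$, and both $A^q\cdot f^*\{\omega\}^p$ and $A^m$ tend to $\deg V$.
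\end{proof}

\section{A recipe for algebraic pieces}\label{sec-recipe}

It remains to pass from K\"ahler forms to subvarieties. The first step is well known.

\begin{lemma}\label{lem-ci}
Let $\theta$ be a K\"ahler form with rational class on a connected projective manifold $M$, and let $1\le q<\dim M$. Then $\theta^q=\lim\lambda_k[Z_k]$, where $\lambda_k>0$ and the $Z_k$ are smooth connected complete intersections of divisors whose classes are multiples of $\{\theta\}$.
\end{lemma}

\begin{proof}
After scaling, $\theta$ is the curvature form of a Hermitian line bundle $H$. By Shiffman--Zelditch \cite{SZ}, random divisors $Y_k\in|kH|$ satisfy $\frac1k[Y_k]\to\theta$ almost surely. For large $k$ they are almost surely smooth and connected. Thus $\theta^q=\lim\frac1k[Y_k]\wedge\theta^{q-1}$, and we conclude by induction on $q$, applied to $(Y_k,\theta|_{Y_k})$. Sections of high powers of $H$ extend from $Y_k$ to $M$ by Serre vanishing.
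\end{proof}

The second step is a corrugation. It shows that a bound on the trace is enough to cut a form out of a power of a K\"ahler form.

\begin{lemma}\label{lem-carve}
Let $(M,\theta)$ be a compact K\"ahler manifold. Let $R$ be a strongly positive $(q,q)$-form with measurable coefficients and $\tr_\theta R\le1$, where $q\ge1$. Then $R$ is a weak limit of forms $\one_U\theta'^q$, where $\theta'$ is a K\"ahler form cohomologous to $\theta$, and $U$ is an open set whose boundary has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Call a \emph{brick} a form $\one_D\,q!\beta_1\wedge\dots\wedge\beta_q$, where $D$ is a relatively compact open parallelepiped in a holomorphic chart, and $\theta>\beta_1+\dots+\beta_q$ on $\overline D$.

\smallskip\noindent\emph{Step 1: $R$ is a weak limit of finite sums of bricks with disjoint closures.}
It suffices to treat $(1-2\epsilon)R$ for small $\epsilon>0$. Replace this form by its averages on finitely many small disjoint coordinate cubes that cover most of $M$, and by zero elsewhere. The error in $L^1$ is as small as we wish.

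Consider one cube, with center $x_0$. If the cubes are small, the average has trace at most $1-\epsilon$ with respect to $\theta(x_0)$. So it is a finite sum $\sum t_jR_j$, where $t_j\ge0$, $\sum t_j\le1$, and each $R_j$ is constant and decomposable of trace $1-\epsilon$. By Gram--Schmidt, for each $j$ there are linear coordinates in which
\[
R_j=q!\beta_1\wedge\dots\wedge\beta_q,\qquad\beta_1+\dots+\beta_q\le(1-\epsilon)^{1/q}\theta(x_0).
\]
Hence $\beta_1+\dots+\beta_q<\theta$ on the closed cube, if it is small. Now cut the cube into thin parallel slabs, allot them periodically to the $R_j$ in the proportions $t_j$, and shrink them slightly. The resulting sums of bricks tend weakly to $\sum t_jR_j$ on the cube.

\smallskip\noindent\emph{Step 2: one brick.}
We will change $\theta$ only in a small neighborhood of $\overline D$, so bricks with disjoint closures can be treated simultaneously. Let $0\le\zeta\le1$ be a cut-off function, equal to $1$ near $\overline D$ and supported where $\theta>\beta_1+\dots+\beta_q$. Given $0<t<1$, let $g\ge0$ be a smooth $1$-periodic function on $\RR$, of mean one, supported in $(0,t)+\ZZ$. Let $h$ be periodic with $h''=4\pi(g-1)$. With $x_j=\operatorname{Re}z_j$ and $g_j=g(x_j/r)$, put
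\[
\theta_r=\theta+dd^c\Big(\zeta r^2\sum_{j\le q}h(x_j/r)\Big)=\theta-\zeta\sum_{j\le q}\beta_j+\zeta\sum_{j\le q}g_j\beta_j+O(r).
\]
This is a K\"ahler form for small $r>0$. On $D$, with $\theta_0=\theta-\sum_{j\le q}\beta_j$, we have
\[
\theta_r^q=\sum_{I\subseteq\{1,\dots,q\}}\frac{q!}{(q-|I|)!}\Big(\prod_{j\in I}g_j\Big)\,\beta_I\wedge\theta_0^{\,q-|I|}.
\]
Let $U_r\subseteq D$ be the set where $x_j/r\in(0,t)+\ZZ$ for all $j\le q$. As $r\to0$, the function $\one_{U_r}\prod_{j\in I}g_j$ tends weakly to $t^{q-|I|}\one_D$. So $\one_{U_r}\theta_r^q$ tends to the given brick, up to an error $O(t)$. Let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
It is enough to obtain the bound on the degrees in the limit, since the coefficients can afterwards be multiplied by factors tending to one.

Suppose first that $\TS$ is generic on $V$, with $m=\dim V>p$. Take $\theta_k,c_k,R_k$ from Corollary~\ref{cor-main}. By Lemma~\ref{lem-carve}, $R_k$ is a limit of forms $c_k\one_U\theta'^q$ with $\theta'$ cohomologous to $\theta_k$. Removing a proper subvariety from $U$, we may assume that $U\subseteq V_{\rm reg}$. By Lemma~\ref{lem-ci}, $c_k\theta'^q=\lim_i\lambda_i[Z_i]$. The limit has no mass on $\partial U$, so
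\[
\lambda_i[Z_i\cap U]\longrightarrow c_k\one_U\theta'^q,\qquad\lambda_i\deg f_*[Z_i]\longrightarrow\deg f_*(c_k\theta_k^q).
\]
For large $i$, the irreducible variety $Z_i$ meets $V_{\rm reg}$. Then $f_*[Z_i]=[f(Z_i)]$, and $f$ maps $Z_i\cap U$ isomorphically onto an open subset of $f(Z_i)$. A diagonal sequence proves the theorem for $\TS$, with the constant $\binom mp\le\binom np$. For $V=X$, each cycle is a multiple of one smooth complete intersection.

In general, apply this to the finite partial sums of the decomposition in Corollary~\ref{cor-dec}, and use $\sum_k\deg\TS_k=\deg\TS$.

Finally, let $X=\PP^n$. Average $\TS$ against smooth probability measures on $\operatorname{Aut}(\PP^n)$ that concentrate at the identity. This writes $\TS$ as a limit of smooth strongly positive pluriharmonic forms of the same degree. These are generic on $\PP^n$, so the first case applies to them.
\end{proof}

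\begin{proof}[Proof of the existence statement in Theorem~\ref{thmB}]
If $\TS$ is strongly positive, let $\SC$ be a limit point of the cycles in Theorem~\ref{thmA}. Then $\SC-\TS$ is a limit of the strongly positive currents $\sum_j\lambda_{ij}[Z_{ij}\setminus U_{ij}]$.

Let $\TS$ be weakly positive and generic on $V$, with $m=\dim V>p$. By Lemmas~\ref{lem-ci} and~\ref{lem-trace}, the currents $f_*(c_k\theta_k^q)$ of Corollary~\ref{cor-main} are approximable, and $f_*(c_k\theta_k^q-R_k)$ is positive. Any limit point $\SC$ of $f_*(c_k\theta_k^q)$ is as required. For general $\TS$, add up the currents obtained for the terms in Corollary~\ref{cor-dec}. The sum converges in mass, so it is approximable.
\end{proof}

\section{Relation to the generalized Hodge conjecture for positive currents}\label{sec-hodge}

We first finish the proofs of the main theorems, and then return to the currents of \cite{BH,AB}.

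\begin{proof}[Proof of optimality in Theorem~\ref{thmB}]
Let $(X,L)$ be a very general principally polarized abelian variety of dimension $n$, and let $q=n-p$. By Mattuck's theorem \cite{Mat}, its Hodge classes of degree $2q$ are the multiples of $c_1(L)^q$. Choose flat coordinates with $\omega=\sum\beta_j$, and put
\[
\TS=q!\,\beta_1\wedge\dots\wedge\beta_q,\qquad\Psi=\beta_{q+1}\wedge\dots\wedge\beta_n .
\]
Both forms are closed and strongly positive, and $\TS\wedge\Psi=\omega^q\wedge\Psi$. An approximable current $\SC$ has class $\lambda\{\omega\}^q$ for some $\lambda$. If $\SC-\TS$ is positive, then pairing with $\Psi$ gives $\lambda\ge1$. Hence
\[
\deg\SC\ge\int_X\omega^n=\binom np\deg\TS .
\]
A smaller constant in Theorem~\ref{thmA} would give a smaller one in Theorem~\ref{thmB}, so both are optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\alpha$ be strongly positive. Let $Q$ be the compact convex set of all weakly positive currents of bidimension $(p,p)$ and degree one, pluriharmonic or not. If $\TS\in Q$ is pluriharmonic and $\SC$ is given by Theorem~\ref{thmB}, then
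\[
\langle\TS,\alpha\rangle\le\langle\SC,\alpha\rangle\le\deg\SC\le\tbinom np .
\]
For a smooth real $(p-1,p-1)$-form $\Psi$, put $G(\Psi,\TS)=\langle\TS,\alpha-dd^c\Psi\rangle$. Then $\inf_\Psi G(\Psi,\TS)$ is at most $\binom np$ if $\TS$ is pluriharmonic, and is $-\infty$ otherwise. By Theorem~\ref{thm-fan}, there is $\Psi$ with $G(\Psi,\TS)<c$ for all $\TS\in Q$. So with $\Omega=c\,\omega^p+dd^c\Psi$, the form $\Omega-\alpha$ is nonnegative on all weakly positive currents. By duality of the two cones it is strongly positive. For the other case, exchange the words ``weakly'' and ``strongly''.
\end{proof}

Recall from \cite{BH,AB} that a tropical variety $\mathcal C\subseteq\RR^n$ of dimension $p$ defines a strongly positive closed current $\TS_{\mathcal C}$ on $(\CC^*)^n$, with support $\Log^{-1}(\mathcal C)$. Its extension by zero to $\PP^n$ is closed, and its degree is the tropical degree of $\mathcal C$ \cite[Lemma 3.6]{BDG}. The next statement applies in particular to the counter-examples of \cite{BH,AB}.

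\begin{corollary}
Let $\mathcal C\subseteq\RR^n$ be a tropical variety of dimension $p\ge1$. There are smooth complete intersections $Z_i\subseteq\PP^n$, open sets $U_i\subseteq Z_i\cap(\CC^*)^n$ and numbers $\lambda_i>0$ such that
\begin{enumerate}[(1)]
\item $\lambda_i[U_i]\to\TS_{\mathcal C}$;
\item $\Log(U_i)\to\mathcal C$ in the Hausdorff sense on compact sets;
\item $\liminf_i\operatorname{vol}(U_i)/\operatorname{vol}(Z_i)\ge1/\binom np$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thmA} on $\PP^n$. Let $O_k$ be the preimage under $\Log$ of the open $1/k$-neighborhood of $\mathcal C$. The closed set $\PP^n\setminus O_k$ carries no mass of the limit, so for fixed $k$ the mass of $\lambda_i[U_i]$ on it tends to zero. We may thus replace $U_i$ by $U_i\cap O_{k(i)}$, where $k(i)\to\infty$ slowly. This gives (1) and (3). By (1), each point of $\mathcal C$ is a limit of points of $\Log(U_i)$, and (2) follows.
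\end{proof}

Since the constant does not depend on the polarization, the polarization can be allowed to degenerate. This gives a sufficient condition for exact approximation.

\begin{corollary}
Let $\TS$ be positive and pluriharmonic, and let $D$ be a nef $\RR$-divisor with $\{\TS\}\cdot D\cdot L^{p-1}=0$. Then the current $\SC$ in Theorem~\ref{thmB} can be chosen with $\{\SC\}\cdot D\cdot L^{p-1}=0$. In particular, if the only positive closed currents with this property are the multiples of $\TS$, then $\TS$ is approximable.
\end{corollary}

\begin{proof}
Products of nef classes are nonnegative on positive pluriharmonic currents, and $kL-D$ is nef for large $k$. Hence $\{\TS\}\cdot D^j\cdot L^{p-j}=0$ for all $j\ge1$, and $\{\TS\}\cdot(L+tD)^p=\deg\TS$ for $t>0$. Choose a rational class $L_t$ with $L_t-L-tD$ ample and $\{\TS\}\cdot L_t^p\le\deg\TS+1/t$. Theorem~\ref{thmB} for $L_t$ gives an approximable current $\SC_t$ dominating $\TS$, with
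\[
\deg\SC_t+pt\,\{\SC_t\}\cdot D\cdot L^{p-1}\le\{\SC_t\}\cdot L_t^p\le\tbinom np(\deg\TS+1/t).
\]
Take a limit point as $t\to\infty$.
\end{proof}

\begin{remark}
Two questions are not settled here. First, the example showing optimality does not have a Hodge class when $p<n$. For Hodge classes and $2\le p\le n-2$, the best constant is greater than $1$ by \cite{AB} and at most $\binom np$ by Theorem~\ref{thmB}; we do not know its value. Second, we do not show that the remainder $\SC-\TS$ can be made approximable. So our results do not decide whether every positive closed current on $\PP^n$ is a difference of two approximable currents.
\end{remark}

\end{document}
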